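\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\mdc}{\textsc{mdc}}
\newcommand{\pdc}{\textsc{pdc}}

\begin{document}

\title{Almost Tight Bounds for Diameter Clustering in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the problem of partitioning $n$ points in the plane into $k$
clusters of small diameter. In 1991, Capoyleas, Rote, and Woeginger showed
that any monotone function of the diameters can be minimized in $n^{O(k)}$
time. Assuming the Exponential Time Hypothesis, we prove that (i) their
exponent is optimal up to a factor $O(\log^3 k)$, already for a weighted
maximum with three distinct weights, and (ii) for the unweighted maximum,
the optimal exponent is $\Theta(\sqrt{k})$. For the latter problem, we give
an exact algorithm with running time $(2n/k)^{O(\sqrt{k})}n^{O(1)}$ and a
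$(1+\eps)$-approximation algorithm with running time
$O(nk)+(2/\eps)^{O(\sqrt{k})}$.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, and let $|pq|$ denote the
Euclidean distance between $p$ and $q$. The diameter of a set
$C\subseteq P$ is $\diam(C)=\max\{|pq| : p,q\in C\}$. For $1\le k\le n$, a
\emph{$k$-clustering} is a partition of $P$ into $k$ possibly empty sets
$C_1,\ldots,C_k$, called \emph{clusters}.

In the \emph{Minimum-Diameter Clustering Problem}, \mdc, we ask for a
$k$-clustering that minimizes $\max_i\diam(C_i)$. Its decision version is
the problem of covering a unit disk graph by $k$ cliques. In the
\emph{Prescribed-Diameter Clustering Problem}, \pdc, we are also given
positive numbers $d_1,\ldots,d_k$, and we ask whether some $k$-clustering
has $\diam(C_i)\le d_i$ for all $i$. This is the decision version of
minimizing the weighted maximum $\max_i \diam(C_i)/d_i$.

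Capoyleas, Rote, and Woeginger~\cite{crw} showed that every monotone
function of the diameters can be minimized in $n^{O(k)}$ time, which
covers both problems. We ask how the exponent has to depend on $k$. To our
knowledge, it was not even known whether \mdc\ is fixed-parameter
tractable.

In the running times, arithmetic operations on coordinates take unit time.
The instances in our lower bounds have rational coordinates with
$O(\log n)$ bits. We write ETH for the Exponential Time Hypothesis and $f$
for an arbitrary computable function. We obtain the following results:
\begin{enumerate}
\item We solve \mdc\ in $(2n/k)^{O(\sqrt{k})}n^{O(1)}$ time, and we
      compute a $(1+\eps)$-approximation in
      $O(nk)+(2/\eps)^{O(\sqrt{k})}$ time.
\item Problem \mdc\ is W[1]-hard for the parameter $k$. Under ETH, it has
      no exact algorithm with running time $f(k)n^{o(\sqrt{k})}$ and no
      $(1+\eps)$-approximation algorithm with running time
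      $f(k)(n/\eps)^{o(\sqrt{k})}$.
\item Under ETH, \pdc\ cannot be solved in $f(k)n^{o(k/\log^3 k)}$ time,
      even if the numbers $d_i$ take only three distinct values.
\end{enumerate}
The first result combines known tools; the lower bounds are the main
contribution. The third result shows that the square root in the exponent,
which is typical of planar problems, cannot be achieved in the generality
of~\cite{crw}. The reason is that the diametral pairs of one large cluster
can carry many independent signals that cross each other.

\subsection{Related Work}

Problem \mdc\ can be solved in $O(n\log n)$ time for $k=2$~\cite{abky} and
in $O(n^2\log^2 n)$ time for $k=3$~\cite{hr}. If $k$ is part of the input,
there is a $2$-approximation algorithm~\cite{gonzalez}, and a factor below
$1.969$ is NP-hard to achieve~\cite{fg}. Mart\'in and
Y\'a\~nez~\cite{my} extended the results of~\cite{crw} to normed planes
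and studied \pdc\ for two clusters.

\paragraph{Clique covers of unit disk graphs:}
Dumitrescu and Pach~\cite{dp} and Pirwani and Salavatipour~\cite{ps} gave
approximation schemes for the number of cliques. The work closest to ours
is by Koana, Purohit, and Simonov~\cite{kps}. They showed that polynomially
many candidate cliques suffice, derived a $2^{O(\sqrt{n})}$-time
algorithm, and proved that $2^{o(\sqrt{n})}$ time is impossible under ETH.
Our algorithm uses their candidates, and its running time is never worse
than $2^{O(\sqrt{n})}$. Their lower bound does not exclude a running time
of the form $f(k)n^{O(1)}$.

\paragraph{Covering by disks:}
The planar $k$-center problem can be solved in $n^{O(\sqrt{k})}$
time~\cite{hlc}. Agarwal and Procopiuc~\cite{ap} used strip separators and
rounding to a grid to obtain exact and approximate algorithms for it, and
we use both ideas. Marx and Pilipczuk~\cite{mp} showed that the exponent
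$O(\sqrt{k})$ can also be achieved when $k$ disks are to be selected from a
family of disks of arbitrary sizes. Lower bounds are known for covering by
squares~\cite{marx05} and for discrete~\cite{cs} and
continuous~\cite{blank} $k$-center. Encoding a number by a small shift of
a cluster, and encoding a clique by a grid of pairs, are standard in such
reductions; see~\cite{marx05} and \cite[Chapter~14]{book}.

\section{Clustering with a Common Diameter Bound}
\label{sec:alg}

The main result of this section is the following.

\begin{theorem}\label{thm:alg}
Problem \mdc\ can be solved in $(2n/k)^{O(\sqrt{k})}n^{O(1)}$ time.
\end{theorem}

The optimal value is zero or a distance between two points of $P$. By
binary search, it suffices to solve the \emph{decision problem}: given
$\lambda>0$, can $P$ be covered by $k$ sets of diameter at most $\lambda$?
We scale so that $\lambda=1$.

Partition the plane into half-open unit squares, called \emph{cells}. A
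set \emph{occupies} the cells that it intersects. A set of diameter at
most $1$ occupies at most four cells, so we answer ``no'' if $P$ occupies
more than $4k$ cells. The \emph{block} of a cell $c$ consists of $c$ and
its eight neighbors, and the \emph{weight} $w(c)$ is the number of points
of $P$ in this block. The weights sum to $9n$.

Among the partitions of $P$ into a minimum number of sets of diameter at
most $1$, there is one whose sets have pairwise disjoint convex
hulls~\cite{crw}; see also~\cite{dp,ps}. We fix such a partition
$\mathcal{C}^*$. The next lemma is essentially that of Koana et
al.~\cite{kps}.

\begin{lemma}\label{lem:cand}
Every cell $c$ is occupied by at most $36$ clusters of $\mathcal{C}^*$. In
polynomial time, we can compute a family $\mathcal{F}_c$ of
$(2w(c))^{O(1)}$ sets of diameter at most $1$ that contains these
clusters.
\end{lemma}
\begin{proof}
The clusters that occupy $c$ lie in its block, which can be covered by
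$36$ squares of side length $1/2$. The first claim follows from the
minimality of $\mathcal{C}^*$. Hence, at most $324$ clusters intersect the
block. Each cluster that occupies $c$ is separated from each of the others
by a line, so it is obtained by intersecting the points in the block with
at most $323$ halfplanes. Halfplanes cut out $O(w(c)^2)$ different subsets
of these points. We list all such intersections and keep those of diameter
at most $1$.
\qed
\end{proof}

A \emph{strip} is a row or a column of cells.

\begin{lemma}\label{lem:strip}
Let $Q\subseteq P$ occupy $m\ge1$ cells. There is a strip that has at most
$4m/5$ of these cells on either side and for which the set $S$ of occupied
cells in the strip satisfies
\[ \prod_{c\in S}2w(c)\le(20n/m)^{\lceil7\sqrt{m}\rceil}. \]
\end{lemma}
\begin{proof}
Consider the columns from that of the $\lceil m/5\rceil$-th occupied cell
from the left to that of the $\lceil m/5\rceil$-th occupied cell from the
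right. Define a range of rows in the same way. Each of these strips has at
most $4m/5$ occupied cells on either side. The two ranges intersect in a
rectangle that contains more than $m/5$ occupied cells, so one of them
consists of $L\ge\sqrt{m/5}$ strips.

Fewer than $L/3$ of these strips have $|S|>3m/L$, and fewer than $L/3$
have $\sum_{c\in S}w(c)>27n/L$. Thus, some strip has $|S|\le7\sqrt{m}$ and
$\sum_{c\in S}w(c)\le61n/\sqrt{m}$. Pad its list of weights with ones to
length $\lceil7\sqrt{m}\rceil$. Since $m\le n$, the average of the list is
at most $10n/m$. The inequality of arithmetic and geometric means gives
the claim.
\qed
\end{proof}

\subsubsection{Algorithm}
To cover a non-empty set $Q$, we find a strip as in
Lemma~\ref{lem:strip}. We try all ways of choosing at most $36$ sets from
$\mathcal{F}_c$ for each $c\in S$ such that the chosen sets cover the
points of $Q$ in the strip. For each choice, we delete the covered points
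and recurse on the remaining points on each of the two sides. We return
the smallest cover found, if there is any.

\subsubsection{Analysis}
Assume that $Q$ is the union of $r$ clusters of $\mathcal{C}^*$. One of
the choices consists of exactly those among them that intersect the strip.
Each of the others lies on one side, because points on different sides are
more than $1$ apart. By induction, we return a cover of size at most $r$.
For $Q=P$, the cover is therefore optimal.

The function $\varphi(m)=\sqrt{m}\ln(20n/m)$ is increasing on $(0,n]$. Let
$m_0=\min(4k,n)$. A call at depth $i$ has at most $(4/5)^im_0$ occupied
cells, so it makes $\exp(O(\varphi((4/5)^im_0)))$ recursive calls. Since
\[ \sum_{i\ge0}\varphi\big((4/5)^im_0\big)=O(\varphi(m_0))
   =O\big(\sqrt{k}\log(2n/k)\big), \]
Theorem~\ref{thm:alg} follows.

\begin{corollary}\label{cor:apx}
For $0<\eps\le1$, a $(1+\eps)$-approximation for \mdc\ can be computed in
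$O(nk)+(2/\eps)^{O(\sqrt{k})}$ time.
\end{corollary}
\begin{proof}
Let $d_{\mathrm{opt}}$ be the optimal value. In $O(nk)$ time, the
algorithm of Gonzalez~\cite{gonzalez} finds a $k$-clustering of value
$\Delta\le2d_{\mathrm{opt}}$. If $\Delta>0$, we subdivide each of its
clusters by a grid of side length $\eps\Delta/8$ and keep one
representative of each non-empty part. We apply Theorem~\ref{thm:alg} to
these $O(k/\eps^2)$ points and put every point into the cluster of its
representative. This increases each diameter by at most
$2\sqrt2\,\eps\Delta/8\le\eps d_{\mathrm{opt}}$.
\qed
\end{proof}

\section{A Lower Bound for a Common Diameter Bound}
\label{sec:common}

We now show that the exponents in Section~\ref{sec:alg} are optimal.

\begin{theorem}\label{thm:common}
Problem \mdc\ is W[1]-hard for the parameter $k$. Unless ETH fails, it
cannot be solved in $f(k)n^{o(\sqrt{k})}$ time, and it cannot be
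$(1+\eps)$-approximated in $f(k)(n/\eps)^{o(\sqrt{k})}$ time.
\end{theorem}

The proof has two steps. First, we show how clusterings simulate integer
flows in a geometric network. Then we encode the clique problem as such a
flow problem. The networks are slightly more general than needed here,
because we use them again in Section~\ref{sec:prescribed}.

\subsection{From networks to point sets}

Let $M\ge1$ be an integer, let $0<\eta\le10^{-5}M^{-2}$, and let
$\ell=3+4\eta$. A \emph{link} is a segment of length $\ell$; it has two
\emph{ends}. A \emph{stub} is a segment of length $1+\eta$, only one of
whose endpoints is regarded as an end. An end $e$ has a position $u_e$ and
a unit vector $d_e$ that points from $u_e$ into its segment. It also has a
\emph{nominal direction}, which is a unit vector $\bar d_e$ making an
angle of at most $10^{-4}/M$ with $d_e$.

\begin{definition}\label{def:network}
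A \emph{network} is a set of links and stubs with the following structure.
\begin{enumerate}
\item Some ends are grouped into \emph{junctions}. A junction consists of
      three ends at the same position whose nominal directions form angles
      of $120^\circ$. Every segment has an end in a junction.
\item The other ends are called \emph{ports}. They are matched in pairs.
\item Segments without a common junction are at distance at least $2.9$.
\item Every junction has a set of \emph{allowed triples}. Each of them
      consists of even integers in $[-M,M]$ with sum zero, one for each
      end.
\end{enumerate}
A \emph{flow} assigns an integer $x_e$ to every end $e$ such that the two
ends of a link get opposite values, matched ports get opposite values, the
end of a stub gets the value zero, and every junction gets an allowed
triple.
\end{definition}

We think of $x_e$ as the amount that leaves $u_e$ along the segment. In a
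flow, $|x_e|\le M$ for all $e$. The \emph{depth} of a point $q$ at the end
$e$ is $\langle u_e-q,\bar d_e\rangle/\eta$. At a junction, the three
depths of a point sum to zero, and every triple with sum zero belongs to
exactly one point. We associate the following points with a network.
\begin{itemize}
\item Let $b_e(j)=u_e+(1+(2-j)\eta)d_e$. For each end $e$ of a link, we
      take the \emph{beads} $b_e(j)$ for all integers $-6M\le j\le3M$, and
      call $b_e(3M)$ the \emph{pin} of $e$. For the end of a stub, we take
      only $b_e(1)$, which is its pin.
\item For each link with ends $e$ and $e'$, we take an \emph{apex}. This
      is one of the two points at distance $1$ from both $b_e(2M)$ and
      $b_{e'}(2M)$.
\item For each junction, we take all points whose three depths are
      integers in $[-12M,12M]$, \emph{except} those whose depths form an
      allowed triple.
\item For each port $e$, we take the points $u_e-t\eta\bar d_e$ for all
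      integers $-6M\le t\le3M$. Such a point has depth $t$.
\end{itemize}
The points of the junction containing $e$, or of the port $e$, are the
\emph{terminals of $e$}. Pins and apices are called \emph{anchors}, and
their number is denoted by $k_0$.

A terminal $q$ of $e$ satisfies $|qu_e|\le14M\eta$. Thus, replacing
$\bar d_e$ by $d_e$ changes its depth by at most $0.0014$. The component
of $q-u_e$ orthogonal to $d_e$ adds at most $(14M\eta)^2\le0.002\eta$ to
its distance from $b_e(j)$. If $q$ has depth $t$ at $e$, we therefore have
\begin{equation}\label{eq:terminal}
  \big|\,|q\,b_e(j)|-(1+(t+2-j)\eta)\,\big|\le\eta/100 .
\end{equation}
For the two ends $e$ and $e'$ of a link, we have
\begin{equation}\label{eq:beads}
  |b_e(j)\,b_{e'}(j')|=1+(j+j')\eta .
\end{equation}

\begin{lemma}\label{lem:complete}
If the network has a flow $x$, then $k_0$ sets of diameter at most
$1+\eta/100$ cover all its points, except for the terminals of each port
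$e$ that have depth at least $x_e$.
\end{lemma}
\begin{proof}
For each end $e$, take the points $b_e(j)$ of the network with $j>x_e$,
together with the terminals of $e$ of depth less than $x_e$.
By~(\ref{eq:terminal}), this set has diameter at most $1+\eta/100$. For
each link with ends $e$ and $e'$, take the apex and the remaining beads.
These beads lie between $b_e(2M)$ and $b_{e'}(2M)$, so they are within
distance $1$ of the apex. By~(\ref{eq:beads}) and $x_e+x_{e'}=0$, they are
within distance $1$ of each other.

An uncovered point of a junction would have depth at least $x_e$ at each
of the three ends $e$. Both the depths and the values sum to zero, so they
would be equal. But the values form an allowed triple, and that point was
omitted.
\qed
\end{proof}

\begin{lemma}\label{lem:sound}
Assume that $k_0$ sets of diameter at most $1+\eta/4$ cover all points of
the network, except for some terminals of ports. Assume also that,
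whenever two uncovered terminals belong to the two ports of a matched
pair, their depths have a non-negative sum. Then the network has a flow.
\end{lemma}
\begin{proof}
We first determine which sets can contain which points. The two pins of a
link are at distance $1+6M\eta$. The apex is at distance at least
$\sqrt{1+M\eta}>1+\eta/4$ from each of them. Every anchor is within $0.87$
of its segment. Hence, anchors and beads of segments without a common
junction are more than $1.1$ apart. Seen from a junction, the anchors and
beads of a segment lie within $0.01$ of the points with polar coordinates
$(1,0^\circ)$, $(2,0^\circ)$, and $(\sqrt3,\pm30^\circ)$, where angles are
measured from its nominal direction. Hence, anchors and beads of two
segments with a common junction are more than $1.7$ apart.

It follows that every set contains exactly one anchor, and that a bead
can only share a set with an anchor of its own link. By the same
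estimates, a terminal can only share a set with the pin of an end that it
belongs to.

Let $K_e$ be the set containing the pin of $e$. Let $x_e$ be one more than
the largest depth of a terminal of $e$ in $K_e$, and let $x_e=-6M$ if
there is no such terminal. Applying~(\ref{eq:terminal}) to the pin gives
$x_e\le3M-1$ for every end, and $x_e\le0$ for the end of a stub. We derive
three further inequalities.
\begin{enumerate}
\item \textit{Junctions.} Denote the ends by $1,2,3$. The terminal with
depths $(-6M,3M,3M)$ is in neither $K_2$ nor $K_3$, so it is in $K_1$.
Thus $x_1>-6M$, and the same holds for $x_2$ and $x_3$.

Assume that $x_1+x_2+x_3\le0$. The triple $(x_1,x_2,-x_1-x_2)$ has its
entries in $[-12M,12M]$, and a terminal with these depths could not be in
$K_1$, $K_2$, or $K_3$. So this triple is allowed. If $x_1+x_2+x_3<0$,
then $(x_1+1,x_2,-x_1-x_2-1)$ is allowed for the same reason, which is
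impossible because allowed triples have even entries. Thus
$x_1+x_2+x_3\ge0$, and in case of equality $(x_1,x_2,x_3)$ is allowed.

\item \textit{Matched ports $e$ and $e'$.} The terminal of $e$ of depth
$x_e$ and the terminal of $e'$ of depth $x_{e'}$ are uncovered. By
assumption, $x_e+x_{e'}\ge0$. In particular, both values are larger than
$-6M$.

\item \textit{Links with ends $e$ and $e'$.} By the first two cases, $K_e$
contains a terminal of $e$ of depth $x_e-1$. By~(\ref{eq:terminal}), the
bead $b_e(x_e)$ is not in $K_e$. It is not in $K_{e'}$ either, because
that set contains a terminal of $e'$, at distance more than $1.9$. So
$b_e(x_e)$ is in the set of the apex, and so is $b_{e'}(x_{e'})$. Now
(\ref{eq:beads}) gives $x_e+x_{e'}\le0$.
\end{enumerate}
Grouping the ends by segments shows that $\sum_ex_e\le0$. Grouping them by
junctions and matched pairs shows that $\sum_ex_e\ge0$. Therefore, the
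inequalities for stubs, links, junctions, and matched pairs are all
equalities, and $x$ is a flow.
\qed
\end{proof}

\subsection{Encoding a clique}

Deciding whether a graph $G$ with $N$ vertices has a clique of size
$\kappa$ is W[1]-hard, and under ETH it cannot be done in
$f(\kappa)N^{o(\kappa)}$ time~\cite{chkx,book}.

Consider the tiling of the plane by regular hexagons of side length
$\ell$. Index the faces by $\mathbb{Z}^2$ such that $(i,j)$ shares an edge
with $(i+1,j)$ and with $(i,j+1)$. The faces with $1\le i,j\le\kappa$ are
\emph{active}. A \emph{labeling} gives each active face $(i,j)$ a pair
$(y,z)$ of vertices of $G$ subject to the following rules. If $i=j$, then
$y=z$; otherwise, $yz$ is an edge of $G$. The labels of $(i,j)$ and
$(i,j+1)$ agree in the first component, and those of $(i,j)$ and $(i+1,j)$
agree in the second. These rules force the label of $(i,j)$ to have the
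form $(y_i,y_j)$. So a labeling exists if and only if $G$ has a clique of
size $\kappa$.

We number the pairs from $1$ to $N^2$ and give every inactive face the
number $0$. Let $B=N^2+1$, $M=2B^3$, and $\eta=10^{-5}M^{-2}$. Color the
faces with $0,1,2$ such that adjacent faces have different colors. A face
with color $h$ and number $a$ has \emph{potential} $2aB^h$. The difference
of the potentials of two adjacent faces determines both of their numbers,
because the numbers are in $\{0,\ldots,B-1\}$ and the colors differ.

The junctions of our network are the vertices of the active faces. Every
edge between two junctions is a link, and every other edge at a junction
is shortened to a stub. There are no ports. Disjoint edges of the tiling
are at distance at least $\ell$, and two stubs whose edges meet in a
vertex that is not a junction are more than $3$ apart. So the distance
condition in Definition~\ref{def:network} holds.

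For each way of labeling the active faces at a junction that obeys the
rules among these faces, we allow one triple: each end gets the potential
of the face on its left minus the potential of the face on its right.

A labeling yields a flow, because both faces along a stub are inactive.
Conversely, a flow yields a labeling of the faces around each junction.
The two ends of a link have opposite values, so its two junctions agree on
the numbers of both incident faces. All six edges of an active face are
links. Hence, the local labelings combine into one labeling.

The point set of this network has $k=k_0=O(\kappa^2)$ anchors and
$O(\kappa^2M^2)$ points. Replace every point by a rational point within
distance $\eta/100$. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the
optimal value of \mdc\ is at most $1+0.03\eta$ if $G$ has a clique of size
$\kappa$, and it is more than $1+0.23\eta$ otherwise. A
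$(1+\eps)$-approximation with $\eps=\eta/10=N^{-O(1)}$ distinguishes the
two cases. This proves Theorem~\ref{thm:common}.

\section{A Lower Bound for Prescribed Diameters}
\label{sec:prescribed}

The network in the previous section is planar, which is why it needs
$\Theta(\kappa^2)$ clusters. We now use large clusters to connect matched
ports. One such cluster will reverse the order of arbitrarily many wires.

\subsection{Portals}

The next lemma places two rows of ports such that the diametral pairs are
exactly the pairs of the order-reversing matching. The horizontal
positions in the two rows can be prescribed independently.

\begin{lemma}\label{lem:portal}
Let $w\ge1$ and $D\ge5w^2$. Let $s_1<\cdots<s_p$ and $t_1>\cdots>t_p$ be
sequences in $[0,w]$ whose consecutive terms differ by at least $1$. We
can compute points $u_i=(s_i,-g_i)$ and $v_i=(t_i,y_i)$, with
$|g_i|\le w^2/D$ and $|y_i-D|\le2w^2/D$, such that $|u_iv_i|=D$ for all
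$i$ and $|u_iv_j|\le D-1/(4D)$ for all $i\ne j$.
\end{lemma}
\begin{proof}
Let $A_1=0$ and $A_{i+1}=A_i+(s_{i+1}-s_i)(t_i+t_{i+1})$. Then
$0\le A_i\le2w^2$. Define
\[ g_i=\frac{A_i-s_i^2}{2D} \qquad\text{and}\qquad
   y_i=-g_i+\sqrt{D^2-(s_i-t_i)^2} . \]
The bounds on $g_i$ and $y_i$ hold, and $|u_iv_i|=D$. Fix $j$, and let
$F(i)=A_i-2s_it_j$. The difference
\[ F(i+1)-F(i)=(s_{i+1}-s_i)(t_i+t_{i+1}-2t_j) \]
is at least $1$ for $i<j$ and at most $-1$ for $i\ge j$. Hence,
$F(i)\le F(j)-1$ for $i\neq j$, and
\begin{align*}
 |u_iv_j|^2-|u_jv_j|^2
  &=F(i)-F(j)+(g_i-g_j)\big(g_i+g_j+2(y_j-D)\big)\\
  &\le-1+12w^4/D^2\le-1/2 .
\end{align*}
The claim follows from $\sqrt{D^2-1/2}\le D-1/(4D)$.
\qed
\end{proof}

A \emph{portal} of width $w$ and height $D=10^5Mw^2$ is a translate of the
rectangle $[0,w]\times[0,D]$, together with ports at the points $u_i$ and
$v_i$ of Lemma~\ref{lem:portal}. The port at $u_i$ is matched with the
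port at $v_i$. The nominal directions point away from the rectangle and
make an angle of $30^\circ$ with the vertical. Inside the rectangle, there
are two horizontal rows of additional points, called \emph{guards}, at
heights $1/10$ and $D-1/10$. The \emph{slab} of the portal is the
horizontal strip spanned by the rectangle.

We will choose $\eta\le1/(100MD)$. Let $q$ and $q'$ be terminals of two
matched ports, with depths $t$ and $t'$. Each is within $6M\eta$ of its
port, and the unit vector from $u_i$ to $v_i$ is within $2w/D$ of $(0,1)$.
Therefore,
\begin{equation}\label{eq:portal}
 \Big|\,|qq'|-\big(D-\tfrac{\sqrt3}{2}(t+t')\eta\big)\Big|
  \le12M\eta\cdot\frac{2w}{D}+\frac{(12M\eta)^2}{D}\le\frac{\eta}{100} .
\end{equation}
Every other pair among the terminals and guards of the portal has distance
at most $D$. For terminals of unmatched ports on opposite sides, this
follows from Lemma~\ref{lem:portal} and $12M\eta\le1/(4D)$. The remaining
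pairs differ by at most $D-0.09$ vertically and by at most $2w$
horizontally.

To connect ports, we use \emph{elbows}. An elbow consists of two links and
a stub that meet in a junction. The nominal direction of the stub is
horizontal, and the junction allows all triples $(x,-x,0)$ with even
$x\in[-M,M]$, where the last entry belongs to the stub. The two free ends
lie on a vertical line. If all directions are nominal, they are at
distance $\sqrt3\,\ell$. This distance is $2\ell\cos\theta$ when both
links make an angle $\theta$ with the vertical. We can therefore change it
by any amount up to $10^{-4}/M$ while turning the links by at most
$10^{-4}/M$. Ports are within $2\cdot10^{-5}/M$ of the boundary of their
rectangle. So an elbow can join two vertically aligned ports of portals
whose slabs are $\sqrt3\,\ell$ apart.

A \emph{round} splits a sequence into blocks of consecutive items and
reverses each block. The following is the divide-and-conquer method for
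sorting by reversals; see Pinter and Skiena~\cite{pinter}.

\begin{lemma}\label{lem:rounds}
Every permutation of $m$ items can be realized by
$\lceil\log_2m\rceil^2$ rounds.
\end{lemma}
\begin{proof}
A sequence of zeros and ones can be sorted in $\lceil\log_2m\rceil$
rounds: sort both halves in parallel, and then reverse the block formed by
the ones of the left half and the zeros of the right half. In this way, we
move every item to the half that contains its destination. Then we recurse
on both halves in parallel.
\qed
\end{proof}

\subsection{Encoding a constraint system}

An instance of \emph{binary constraint satisfaction} has variables with
values in $\{1,\ldots,N\}$ and $c$ constraints. Each constraint lists the
permitted pairs of values for two distinct variables, and we assume that
every variable occurs in some constraint. Marx~\cite{marx10} proved that,
under ETH, satisfiability cannot be decided in $f(c)N^{o(c/\log c)}$ time.
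(His result is stated for the special case of partitioned subgraph
isomorphism with a pattern that has $c$ edges.) Given such an instance,
let $B=N+1$, $M=2cB^2$, and $m=4c$.

\paragraph{Combs:}
Orient the hexagonal tiling so that it has horizontal edges. Consider a
path that alternates between horizontal and slanted edges and whose
vertices have only two different heights. Its upper vertices include a
sequence with horizontal spacing $3\ell$. A \emph{comb} with $p$ teeth
consists of the subpath, called the \emph{spine}, that spans $p$
consecutive vertices of this sequence, and of one elbow, called a
\emph{tooth}, that rises from each of these $p$ vertices along two slanted
edges of the tiling. Every unused edge at a vertex of the spine is
shortened to a stub. A comb has $O(p)$ segments.

A \emph{mode} prescribes the upward flow in each tooth, with total zero.
Since a comb is a tree, this determines the values at all of its ends. We
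specify a comb by a list of modes; each junction of the spine allows
exactly the triples that it gets in these modes.
\begin{itemize}
\item A constraint has a comb with four teeth, which is turned upside
      down. For every permitted pair $(a,b)$, it has the mode
      $(2a,\,2Bb,\,-2a,\,-2Bb)$.
\item A variable with $r$ occurrences has a comb with $2r$ teeth. Let
      $\gamma_i=2$ if the $i$-th occurrence is as the first variable of a
      constraint, and $\gamma_i=2B$ otherwise. For every value $a$, the
      comb has the mode
      $(\gamma_1a,\ldots,\gamma_ra,-\gamma_1a,\ldots,-\gamma_ra)$.
\end{itemize}
All resulting values are even and at most $M$ in absolute value.

In any flow, every comb is in one of its modes. Indeed, the flow along the
spine is constant between consecutive teeth. For a variable, each such
stretch carries a fixed non-zero multiple of $a$, so the junctions at
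consecutive teeth use the same mode. For a constraint, the middle stretch
carries $2a+2Bb$ up to sign, which determines $(a,b)$. So the junctions at
the two middle teeth use the same mode, and they determine all other
values.

Each occurrence of a variable in a constraint corresponds to two teeth of
the variable, one positive and one negative, and to two teeth of the
constraint. We will join the two positive teeth by a wire, and likewise
the two negative teeth. This gives $m$ wires.

\paragraph{The layout:}
Let $s=\lceil\log_2m\rceil^2$. From bottom to top, we place the combs of
the variables, a \emph{wide} portal $W_0$, a layer of \emph{narrow}
portals, a wide portal $W_1$, and so on up to $W_s$, and finally the combs
of the constraints. Consecutive slabs are $\sqrt3\,\ell$ apart and are
joined by $m$ elbows. The teeth serve as the elbows below $W_0$ and above
$W_s$.

All $m$ wires pass through every wide portal, which reverses their order.
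A layer of narrow portals performs a round, with one portal for each
block. Reversing the whole sequence commutes with a round if we mirror its
blocks. Hence, by Lemma~\ref{lem:rounds}, we can choose the $s$ rounds
such that every wire joins the intended teeth. Elbows and matched ports
pass on the upward flow unchanged. Consequently, the network has a flow if
and only if the constraint system is satisfiable.

Let $k_1$ be the number of narrow portals, let $k_2=s+1$, and let
$k=k_0+k_1+k_2$. These numbers do not depend on the coordinates, and
$m\le k=O(c\log^2c)$. Narrow portals have width $w_1$ and height $D_1$,
and wide portals have width $w_2$ and height $D_2$, where
\[ w_1=10k,\quad D_1=10^5Mw_1^2,\quad w_2=4kD_1,\quad D_2=10^5Mw_2^2 . \]
We set $\eta=1/(100MD_2)$.

The narrow portals of a layer have their left sides at $x$-coordinates
$0,3D_1,6D_1,\ldots$, and the ports on each of their horizontal sides have
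spacing $9$. The wide portals span the $x$-interval $[0,w_2]$. The combs
are placed side by side within this interval, with gaps of length $9$. The
ports of a wide portal take their $x$-coordinates from the elbows that end
there, as Lemma~\ref{lem:portal} permits. Elbows between the same two
slabs are more than $3$ apart. Every comb is within $0.01$ of a piece of
the tiling in which no edge carries two stubs. So we have a network in the
sense of Definition~\ref{def:network}.

Every row of guards consists of $k+1$ points, with spacing $2$ in a narrow
portal and spacing $2D_1$ in a wide portal. Let $P$ consist of the points
of the network and the guards. We prescribe $k_0$ \emph{small} clusters of
diameter $1$, $k_1$ \emph{medium} clusters of diameter $D_1$, and $k_2$
\emph{large} clusters of diameter $D_2$.

\begin{lemma}\label{lem:main}
If the network has a flow, then $P$ has a $k$-clustering that exceeds the
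prescribed diameters by at most $\eta/100$. If $P$ has a $k$-clustering
that exceeds them by at most $\eta/4$, then the network has a flow.
\end{lemma}
\begin{proof}
Given a flow $x$, we take the small clusters from
Lemma~\ref{lem:complete}. For each portal, we form one cluster from its
guards and its uncovered terminals. Uncovered terminals of matched ports
$e$ and $e'$ have depths with sum at least $x_e+x_{e'}=0$. The first claim
follows from~(\ref{eq:portal}) and the remark after it.

For the second claim, we locate the clusters in order of decreasing size.
\begin{enumerate}
\item \textit{Large clusters.} A small or medium cluster contains at most
one guard from any row of a wide portal. Since a row has $k+1$ guards,
each of these $2k_2$ rows intersects a large cluster. Order the rows by
height. Two rows that are not consecutive are more than $D_2+1$ apart. So
the $k_2$ large clusters define a perfect matching of consecutive rows.
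The only such matching pairs the two rows of each portal. Thus, every wide
portal has its own large cluster, which contains a guard from each of its
rows. This cluster lies within distance $0.2$ of the slab of the portal.

\item \textit{Medium clusters.} By the first case, no guard of a narrow
portal is in a large cluster. A small cluster contains at most one guard
of any row. So each of the $2k_1$ rows of narrow portals intersects a
medium cluster. Guards and terminals of different narrow portals are more
than $D_1+1$ apart. Thus, every narrow portal has its own medium cluster,
which contains a guard from each of its rows. This cluster lies within
distance $0.2$ of the slab, and it contains no terminal of another portal.

\item \textit{Small clusters.} Apart from the terminals of ports, all
points of the network are at distance more than $0.8$ from every slab.
Hence, they are covered by the $k_0$ small clusters. A terminal of a port
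that is in no small cluster is in the cluster of its own portal. If two
such terminals of matched ports had depths with a negative sum, then,
by~(\ref{eq:portal}), their distance would exceed the prescribed diameter
by more than $0.8\eta$.
\end{enumerate}
The small clusters therefore satisfy the assumptions of
Lemma~\ref{lem:sound}, and the network has a flow.
\qed
\end{proof}

We replace every point by a rational point within distance $\eta/100$ and
increase the three prescribed diameters by $\eta/10$. By
Lemma~\ref{lem:main}, the resulting instance of \pdc\ is feasible if and
only if the constraint system is satisfiable. It has $O(k^2+kM^2)$ points,
and $D_2$ and $1/\eta$ are polynomial in $c$ and $N$, so it can be
constructed in polynomial time. Finally, $c\le k=O(c\log^2c)$ implies that
$k/\log^3k=O(c/\log c)$. We have shown:

\begin{theorem}\label{thm:prescribed}
Unless ETH fails, \pdc\ cannot be solved in $f(k)n^{o(k/\log^3k)}$ time,
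even if only three distinct diameters are prescribed.
\end{theorem}

Theorem~\ref{thm:prescribed} leaves a gap of a factor $\log^3k$ in the
exponent. Our construction uses all three diameters, and we do not know
the right exponent when only two distinct diameters are prescribed.

\end{document}
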